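\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{Sharp Uniqueness Criteria for Non Local Conservation Laws\\ in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

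\begin{document}
\maketitle

\begin{abstract}
\noindent Colombo and Rossi proved that a class of non local systems of conservation laws is well posed in $C^2$ domains for data in $L^\infty\cap BV$. We show that in Lipschitz domains every integrable datum yields a solution. This solution is unique for all admissible velocities if and only if the $L^1$ modulus of continuity of the datum satisfies the Osgood condition. For the integral operators of crowd dynamics we prove existence in every bounded open set, and uniqueness under an optimal joint condition on the datum and on the boundary. In particular, bounded data give uniqueness in Lipschitz domains. This fails in H\"older domains, and it fails in smooth domains for data lying in every $L^p$ with $p<\infty$.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35L04, 35A02, 90B20
\end{abstract}

\section{Introduction}

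Conservation laws whose velocity depends on averages of the unknown are a standard tool in the description of crowds~\cite{CGL}, road traffic~\cite{KPS} and production lines~\cite{CHM,CKW}. In the whole space, their theory asks little of the initial datum. For Lipschitz convolution kernels even measures yield a unique solution~\cite{CLM}, and rougher kernels are treated in~\cite{CCS,IS}.

Less is known when mass can leave through a boundary. For problems on an interval we refer to~\cite{DG,GR19,KPS}, and to~\cite{CKW}, where unbounded data are allowed and the speed is a positive function of the total mass. In several dimensions, walls can be encoded in the non local terms~\cite{BGIV,GR26}. With actual boundary conditions, the reference result is due to Colombo and Rossi~\cite[Theorem~2.2]{CR}, see also~\cite{CR19}. It concerns $n$ densities $\rho=(\rho^1,\dots,\rho^n)$ in a bounded open set $\Omega\subset\R^N$, coupled through non local operators $\J^i$:
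\begin{equation}\label{eq:main}
\left\{\begin{array}{l@{\qquad}l}
\partial_t\rho^i+\dv\left[\rho^i\,V^i(t,x,\J^i\rho)\right]=0 & (t,x)\in I\times\Omega,\quad i=1,\dots,n,\\
\rho(t,\xi)=0 & (t,\xi)\in I\times\partial\Omega,\\
\rho(0,x)=\rho_o(x) & x\in\Omega .
\end{array}\right.
\end{equation}
The boundary condition prevents mass from entering, but not from leaving. Well posedness is obtained in~\cite{CR} for $\rho_o\in L^\infty\cap BV$ and $\partial\Omega$ of class $C^2$. We know of no later result weakening these hypotheses.

The natural statement to hope for is that~\eqref{eq:main} is well posed for every integrable datum. We prove that existence does hold in this generality, that uniqueness does not, and we locate the threshold. For the operators considered in~\cite{CR}, we characterize the data giving uniqueness in any Lipschitz domain. For integral operators the threshold is different. It is caused by the boundary alone, and it resembles the one of Yudovich for the Euler equations~\cite{Y}.

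Several ingredients are borrowed. Solutions are represented along characteristics as in~\cite{CR}, and compared through their flows as in~\cite{CCS,CLM}. Cone conditions were used to bound perimeters, and hence to prove uniqueness, in non local front propagation~\cite{BCLM}. The main new points are the control of the trajectories grazing a rough boundary, and the construction of two solutions from an \emph{arbitrary} datum violating the Osgood condition.

Section~\ref{sec:MR} states the characterization. Section~\ref{sec:EX} treats integral operators and crowd dynamics. The corresponding proofs are in Sections~\ref{sec:P1} and~\ref{sec:P2}.

\section{Main Result}\label{sec:MR}

Fix $I=[0,T]$ and integers $N,n,m\ge1$. The set $\Omega$ is always non empty, open and bounded, and $D$ is its diameter. Functions on $\Omega$ are extended by $0$ to $\R^N$. We set $\nm{r}_1=\sum_i\nm{r^i}_{L^1(\R^N)}$, and $\tv(r)$ is the total variation of $r$ in $\R^N$. In a Lipschitz domain, $\tv(r)$ is finite exactly when $r\in BV(\Omega;\R^n)$. The $L^1$ modulus of continuity of $r$ is
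\[
\omega[r](\delta)=\max_{|h|\le\delta}\nm{r(\cdot+h)-r}_1 .
\]
It is continuous, non decreasing and subadditive. Moreover, $\tv(r)/N\le\sup_{\delta>0}\omega[r](\delta)/\delta\le\tv(r)$.

A \emph{boundary modulus} is a continuous concave map $\theta\colon\R_+\to\R_+$ with $\theta(0)=0$, $\theta(\delta)\ge\delta$ and $\liminf_{\delta\to0}\theta(\delta)^2/\delta=0$. The following assumptions are used.
\begin{description}
\item[($\boldsymbol{\Omega_\theta}$)] $\theta$ is a boundary modulus. There are $\ell>0$ and a finite set $\mathcal N$ of unit vectors such that each $\xi\in\partial\Omega$ admits a $\nu\in\mathcal N$ with
\begin{equation}\label{eq:cusp}
\xi+\sigma\nu+h\notin\Omega\qquad\mbox{whenever}\qquad\theta(|h|)<\sigma<\ell .
\end{equation}
\item[($\boldsymbol\Omega$)] Condition ($\Omega_\theta$) holds with $\theta(\delta)=L\delta$ for some $L\ge1$.
\item[(V)] Each $V^i\colon I\times\R^N\times\R^m\to\R^N$ is measurable, and $\nm{V^i(t)}_{W^{2,\infty}}\le\mathcal V$ for all $t\in I$.
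\item[(J)] Each $\J^i$ maps $L^1(\Omega;\R^n)$ to $W^{2,\infty}(\R^N;\R^m)$. For every $R$ there is $K_R$ such that, if $\nm r_1,\nm{\tilde r}_1\le R$,
\[
\nm{\J^ir}_{W^{2,\infty}}\le K_R,\qquad \nm{\J^ir-\J^i\tilde r}_{W^{1,\infty}}\le K_R\nm{r-\tilde r}_1 .
\]
\end{description}
Condition ($\Omega$) is the uniform exterior cone condition, and all Lipschitz domains satisfy it. A domain which is locally the subgraph of a function with modulus of continuity $\theta(\delta)-\delta$ satisfies ($\Omega_\theta$). The assumptions of~\cite{CR} imply ($\Omega$), (V) and (J), once $V^i$ and $\J^ir$ are extended outside $\Omega$ by Stein's operator~\cite[Chapter~VI]{St}.

\begin{definition}\label{def:sol}
A \emph{solution} to~\eqref{eq:main} is a map $\rho\in C^0(I;L^1(\Omega;\R^n))$ with $\rho(0)=\rho_o$ such that, for every $i$, the functions $r=\rho^i$ and $u(t,x)=V^i(t,x,(\J^i\rho(t))(x))$ satisfy
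\begin{equation}\label{eq:def}
\partial_tr+\dv(ru)=0\ \mbox{ in }\mathcal D'(]0,T[\times\Omega),\qquad
\partial_t|r|+\dv(|r|u)\le0\ \mbox{ in }\mathcal D'(]0,T[\times\R^N).
\end{equation}
\end{definition}

The inequality says that the boundary creates no mass. In the setting of~\cite{CR}, this notion coincides with that of regular entropy solution used there, see Lemma~\ref{lem:RE}.

Below, $R$ is an upper bound for the $L^1$ norms of the initial data. The letter $C$ denotes constants depending only on $N,n,m,T,\Omega,\theta,\mathcal V,R$ and $K_R$.

\begin{theorem}\label{thm:main}
Let $(\Omega)$ hold. Fix $\rho_o\in L^1(\Omega;\R^n)$ and set $\omega=\omega[\rho_o]$.
\begin{enumerate}[\bfseries(1)]
\item If \emph{(V)} and \emph{(J)} hold, then~\eqref{eq:main} has a solution. Every solution satisfies, for $t,s\in I$ and $p\in[1,\infty]$,
\begin{align*}
\nm{\rho(t)}_1&\le\nm{\rho_o}_1, & \nm{\rho(t)}_{L^p}&\le C\nm{\rho_o}_{L^p},\\
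\omega[\rho(t)]&\le C\,\omega, & \nm{\rho(t)-\rho(s)}_1&\le C\,\omega(|t-s|).
\end{align*}
If $\rho^i_o\ge0$, then $\rho^i(t)\ge0$.

\item The solution is unique for all $V$ and $\J$ satisfying \emph{(V)} and \emph{(J)} if and only if
\begin{equation}\label{eq:osgood}
\int_0^1\frac{\dd\delta}{\omega(\delta)}=+\infty .
\end{equation}
When~\eqref{eq:osgood} fails, two distinct solutions exist for some $V$ and $\J$ that do not depend on $x$ and that satisfy the assumptions on $V$ and $\J$ made in~\cite{CR}.

\item Let $V$ and $\tilde V$ satisfy \emph{(V)}, and let $\J$ satisfy \emph{(J)}. Let $\rho$ and $\tilde\rho$ be solutions corresponding to $(\rho_o,V)$ and to $(\tilde\rho_o,\tilde V)$. Let $\epsilon>0$ satisfy $\epsilon\ge\nm{\rho_o-\tilde\rho_o}_1+\int_0^T\|V(t)-\tilde V(t)\|_{W^{1,\infty}}\dd t$. Then
\[
\sup_{t\in I}\nm{\rho(t)-\tilde\rho(t)}_1\le\epsilon+C\,\omega(\delta)\qquad\mbox{whenever}\qquad\int_\epsilon^\delta\frac{\dd s}{\omega(s)}\ge C .
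\]

\item If $\tv(\rho_o)<\infty$, then the solution is unique and, with the notation above,
\begin{gather*}
\tv(\rho(t))\le C\tv(\rho_o),\qquad \nm{\rho(t)-\rho(s)}_1\le C\tv(\rho_o)\,|t-s|,\\
\nm{\rho(t)-\tilde\rho(t)}_1\le e^{C\tv(\rho_o)}\,\epsilon .
\end{gather*}
\end{enumerate}
\end{theorem}

Since $T$ is arbitrary and any integrable function is an admissible datum, solutions can be continued to $\R_+$. Items (1) and (4) recover the well posedness result of~\cite{CR}, with non explicit constants. They need no $L^\infty$ bound, no $C^2$ boundary, and no assumption on $\tilde\rho_o$ beyond integrability.

Condition~\eqref{eq:osgood} holds if $\omega(\delta)=O(\delta|\log\delta|)$, so it admits data outside $BV$. It fails for some H\"older continuous data. For instance, let $0<\alpha<1$ and let $\zeta\in C_c^\infty(\Omega;\R_+)$ be non zero. The function $\zeta(x)\sum_{k\ge0}2^{-\alpha k}(1+\cos2^kx_1)$ has $\omega(\delta)\ge c\,\delta^\alpha$ for small $\delta$, as its Fourier transform at the points $2^ke_1$ shows. Here and below, $e_1,\dots,e_N$ is the canonical basis.

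\section{The Case of Integral Operators and Crowd Dynamics}\label{sec:EX}

The operators used in applications are continuous with respect to a norm much weaker than $\nm{\cdot}_1$, namely
\[
\nm r_*=\sum_i\sup\left\{\int r^i\phi\dd x\colon\ \nm\phi_{L^\infty(\R^N)}\le1,\ \Lip\phi\le1\right\}.
\]
For such operators, one derivative of $V$ and of $\J r$ can be spared.
\begin{description}
\item[(V*)] Each $V^i$ is measurable, and $\nm{V^i(t)}_{W^{1,\infty}}\le\mathcal V$ for all $t\in I$.
\item[(J*)] If $\nm r_1,\nm{\tilde r}_1\le R$, then $\nm{\J^ir}_{W^{1,\infty}}\le K_R$ and $\nm{\J^ir-\J^i\tilde r}_{L^\infty}\le K_R\nm{r-\tilde r}_*$.
\end{description}
Every operator $(\J r)(x)=\int_\Omega k(x,y)\,r(y)\dd y$ with a bounded Lipschitz kernel $k$ satisfies (J*).

What matters now is the concentration of the datum, rather than its oscillation. With $|\rho_o|=\sum_i|\rho_o^i|$, set
\[
\kappa(s)=\inf_{f\in C_c^\infty(\R^N)}\left(\nm{(|\rho_o|-f)^+}_1+s\nm f_{W^{1,1}}\right),\qquad
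M(s)=\sup_{|E|\le s}\int_E|\rho_o|\dd x .
\]
The function $\kappa$ is continuous, concave and non decreasing, with $\kappa(0)=0$. It satisfies
\begin{equation}\label{eq:kappa}
\kappa\le C\,M\qquad\mbox{and}\qquad\kappa\le C\,\omega[\rho_o].
\end{equation}
For the first bound, take $f=\lambda\zeta$. Here $\zeta\ge0$ is a fixed cutoff equal to $1$ on $\Omega$, and $\lambda$ is the value at $s$ of the decreasing rearrangement of $|\rho_o|$, so that $\nm{(|\rho_o|-\lambda)^+}_1+s\lambda=M(s)$. For the second bound, mollify $|\rho_o|$ as in~\eqref{eq:moll} below.

\begin{theorem}\label{thm:weak}
Let \emph{(V*)} and \emph{(J*)} hold, and fix $\rho_o\in L^1(\Omega;\R^n)$.
\begin{enumerate}[\bfseries(1)]
\item Problem~\eqref{eq:main} has a solution in every bounded open set $\Omega$.
\item The solution is unique if $(\Omega_\theta)$ holds and
\begin{equation}\label{eq:osgood2}
\int_0^1\frac{\dd\delta}{\kappa(\theta(\delta))}=+\infty .
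\end{equation}
\item Assume $(\Omega_\theta)$. Let $\psi\ge\kappa\circ\theta+\theta$ be continuous and concave, with $\psi(0)=0$. Let $\rho$ and $\tilde\rho$ be solutions corresponding to $(\rho_o,V)$ and to $(\tilde\rho_o,\tilde V)$, where $\tilde V$ satisfies \emph{(V*)}. Let $\epsilon>0$ satisfy $\epsilon\ge\nm{\rho_o-\tilde\rho_o}_1+\|V-\tilde V\|_{L^\infty}$. Then
\[
\sup_{t\in I}\nm{\rho(t)-\tilde\rho(t)}_*\le C\,\psi(\delta)\qquad\mbox{whenever}\qquad\int_{\psi^{-1}(\epsilon)}^\delta\frac{\dd s}{\psi(s)}\ge C .
\]
\end{enumerate}
\end{theorem}

If ($\Omega$) holds and $\rho_o$ is bounded, then $\psi$ can be chosen linear, and the estimate in (3) is linear in $\epsilon$. By~\eqref{eq:kappa}, condition~\eqref{eq:osgood2} also holds for exponentially integrable data in Lipschitz domains, and for bounded data in domains with log-Lipschitz boundary. The next result shows that~\eqref{eq:osgood2} cannot be weakened.

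\begin{theorem}\label{thm:sharp}
Let $N\ge2$ and $n=m=1$, and let $\theta$ be a boundary modulus. Let $\mu\colon\R_+\to\R_+$ be continuous, concave and non decreasing, with $\mu(0)=0$ and
\[
\int_0^1\frac{\dd\delta}{\mu(\theta(\delta))}<+\infty .
\]
Then there exist a connected set $\Omega$ satisfying $(\Omega_{L\theta})$ for some $L\ge1$, a datum $\rho_o\ge0$ with $M\le\mu$, and a smooth compactly supported $V=V(A)$ such that~\eqref{eq:main}, with $\J r=\int_\Omega r\dd x$, has infinitely many solutions. If $\theta$ is linear, then $\Omega$ can be any set satisfying $(\Omega)$, in any dimension $N\ge1$.
\end{theorem}

The choice $\mu(s)=s\log^2s$ near $0$, with $\theta$ linear, gives non uniqueness in a ball for a datum in $\bigcap_{p<\infty}L^p$. The choice $\mu(s)=s$ gives non uniqueness for bounded data in domains of class $C^{0,\alpha}$, for every $\alpha<1$.

The evacuation model in~\cite[Section~3.1]{CR} reads
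\[
\partial_t\rho+\dv\left[\rho\;v(\rho*_\Omega\eta_1)\left(w(x)-\beta\,\frac{\nabla(\rho*_\Omega\eta_2)}{\sqrt{1+|\nabla(\rho*_\Omega\eta_2)|^2}}\right)\right]=0,
\]
where $(\rho*_\Omega\eta)(x)=z(x)^{-1}\int_\Omega\eta(x-y)\rho(y)\dd y$ and $z(x)=\int_\Omega\eta(x-y)\dd y$. Assume that $v,w,\eta_1\in W^{1,\infty}$ and $\eta_2\in W^{2,\infty}$, with $\eta_j\ge0$ and $\eta_j(0)>0$. Then $z$ is as regular as $\eta$, and it is positive on $\overline\Omega$. After modifying $1/z$ away from $\overline\Omega$, both non local terms are integral operators with bounded Lipschitz kernels. Hence Theorem~\ref{thm:weak} applies, and likewise to the two population model of~\cite[Section~3.2]{CR}. In particular, both models have a unique solution for every bounded datum in polygonal rooms with columns. These are the domains used in the simulations of~\cite{CR}, and they are not of class $C^2$.

\begin{remark}
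Theorem~\ref{thm:main} is sharp for each single datum, whereas Theorem~\ref{thm:weak} is sharp over classes of data and domains. In Theorem~\ref{thm:main}, the cone condition cannot be replaced by ($\Omega_\theta$) if $N\ge2$ and $\int_0^1\dd\delta/\theta(\delta)<\infty$, even for smooth data, see Remark~\ref{rem:cone}. We do not know what happens under (V) and (J) for non linear $\theta$ with $\int_0^1\dd\delta/\theta(\delta)=\infty$.
\end{remark}

\section{Proofs Related to Section~\ref{sec:MR}}\label{sec:P1}

For $k=1,2$ and $\Lambda\ge1$, let $\U^k$ be the set of measurable fields $u\colon I\times\R^N\to\R^N$ whose space derivatives of order $0,\dots,k$ are bounded by $\Lambda$. It is compact and metrizable for the weak$^*$ topology of $L^\infty$. In the lemmas below, $C$ depends only on $N,T,\Omega,\theta$ and $\Lambda$.

We recall some classical facts, see for instance~\cite{AC}. The flow $X_t$ of $u\in\U^1$ is bi-Lipschitz, with constant $e^{\Lambda t}$. Its Jacobian is $J_t=\exp\int_0^t\dv u(s,X_s)\dd s$ a.e. If $\tilde X$ is the flow of $\tilde u\in\U^1$, then Gronwall's Lemma gives
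\begin{equation}\label{eq:flow}
\Lip(X_t\circ X_s^{-1}-\mathrm{Id})\le e^{\Lambda|t-s|}-1,\qquad
\|X_t-\tilde X_t\|_{L^\infty}\le e^{\Lambda t}\int_0^t\nm{u-\tilde u}_{L^\infty}\dd s .
\end{equation}
The maps $P_tf=(f/J_t)\circ X_t^{-1}$ solve the continuity equation in $\R^N$. They form a strongly continuous family of invertible isometries of $L^1(\R^N)$. If $u\in\U^2$, then $J_t$ is Lipschitz, so that
\begin{equation}\label{eq:W11}
\nm{P_tf}_{W^{1,1}}\le C\nm f_{W^{1,1}} .
\end{equation}
To account for the boundary, set
\begin{gather*}
\Omega_t=\{y\colon X_s(y)\in\Omega\mbox{ for all }s\in[0,t]\},\qquad S_tf=P_t(f\,\one_{\Omega_t}),\\
G(\delta;t',t'')=\left\{y\colon\begin{array}{l}X_s(y)\in\overline\Omega\mbox{ for all }s\in[0,t''],\\ \dist(X_s(y),\partial\Omega)\le\delta\mbox{ for some }s\in[t',t'']\end{array}\right\}.
\end{gather*}
The set $\Omega_t$ is open, the \emph{grazing set} $G$ is compact, and $S_t$ is a linear contraction of $L^1(\R^N)$. We call $\tau(y)$ the first time $s$ at which $X_s(y)\notin\Omega$, with $\tau(y)=+\infty$ if there is none.

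\begin{remark}
The total variation and stability estimates in~\cite[Section~4]{CR} are derived by treating the solution issued from a smooth datum vanishing on $\partial\Omega$ as a $C^1$ function. In general it is not $C^1$. On an interval, a velocity that pushes part of a bump out and then reverses leaves a jump in the interior. We therefore do not rely on those estimates. The jumps in question are controlled by the next lemma.
\end{remark}

\begin{lemma}\label{lem:graze}
Let $(\Omega_\theta)$ hold, $u\in\U^1$, $\delta>0$ and $f\in C_c^\infty(\R^N)$. Then
\begin{equation}\label{eq:graze}
\int_{G(\delta;t',t'')}|f|\dd y\le C\,\theta(\delta)\nm f_{W^{1,1}}\qquad\mbox{if}\qquad 0\le t''-t'\le\frac{\delta}{4\Lambda\,\theta(\delta)} .
\end{equation}
Moreover, for every $t\in I$,
\begin{equation}\label{eq:graze2}
\int_{G(\delta;0,t)}|f|\dd y\le C\,\frac{\theta(\delta)^2}{\delta}\nm f_{W^{1,1}}\qquad\mbox{and}\qquad|G(0;0,t)|=0 .
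\end{equation}
\end{lemma}

\begin{proof}
For $\nu\in\mathcal N$, let $\Gamma_\nu$ be the compact set of the points $\xi\in\partial\Omega$ satisfying~\eqref{eq:cusp}. The points in~\eqref{eq:cusp} form an open set, so they lie outside $\overline\Omega$.

Write $G=G(\delta;t',t'')$ and $Y_s=X_s\circ X_{t'}^{-1}$. By~\eqref{eq:flow}, $\Lip(Y_s-\mathrm{Id})\le\delta/(2\theta(\delta))$ for $s\in[t',t'']$. The set $X_{t'}(G)\subset\overline\Omega$ is the union of the compact sets
\[
G_\nu=\{x\in X_{t'}(G)\colon\dist(Y_s(x),\Gamma_\nu)\le\delta\mbox{ for some }s\in[t',t'']\}.
\]
Take $x\in G_\nu$, together with $s\in[t',t'']$ and $\xi\in\Gamma_\nu$ such that $|Y_s(x)-\xi|\le\delta$. If $2\theta(\delta)<\sigma<\ell$, then
\[
Y_s(x+\sigma\nu)=\xi+\sigma\nu+h\qquad\mbox{with}\qquad|h|\le\delta\left(1+\frac{\sigma}{2\theta(\delta)}\right).
\]
By concavity, $\theta(|h|)\le\theta(\delta)+\sigma/2<\sigma$. Hence $Y_s(x+\sigma\nu)\notin\overline\Omega$, and $x+\sigma\nu\notin G_\nu$.

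Thus $G_\nu$ meets every segment of direction $\nu$ and length $\ell/2$ in a set of diameter at most $2\theta(\delta)$. It therefore meets every line of direction $\nu$ in a set of length at most $2\theta(\delta)(1+2D/\ell)$. On such a line, the function $g=f\circ X_{t'}^{-1}$ is bounded by the integral of $|\nabla g|$ along the line. Fubini's Theorem gives $\int_{G_\nu}|g|\le C\theta(\delta)\nm{\nabla g}_1$. Summing over $\nu$ and changing variables, we get~\eqref{eq:graze}.

Splitting $[0,t]$ into at most $C\theta(\delta)/\delta$ intervals gives the inequality in~\eqref{eq:graze2}. Finally, take $f=1$ on $\overline\Omega$ and use $\liminf_{\delta\to0}\theta(\delta)^2/\delta=0$.
\end{proof}

In particular, $|\partial\Omega|=0$. We shall also use the following consequence. If the flows $X^k$ of $u_k\in\U^1$ converge to $X$ locally uniformly and $t_k\to t$, then
\begin{equation}\label{eq:ae}
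\one_{\Omega^k_{t_k}}\to\one_{\Omega_t}\quad\mbox{a.e.}
\end{equation}
Indeed, if $y\notin G(0;0,t)$, then the arc $\{X_s(y)\colon s\le t\}$ either lies in $\Omega$ or contains a point outside $\overline\Omega$. Both properties are stable under small perturbations.

\begin{lemma}\label{lem:linear}
Let $(\Omega_\theta)$ hold, $u\in\U^1$ and $r_o\in L^1(\Omega)$. Then $r(t)=S_tr_o$ is the only map in $C^0(I;L^1(\Omega))$ that satisfies~\eqref{eq:def} and $r(0)=r_o$.
\end{lemma}

\begin{proof}
The continuity of $t\mapsto S_tr_o$ follows from~\eqref{eq:ae} and from the strong continuity of $P_t$. For $\phi\in C_c^\infty(]0,T[\times\R^N)$, the change of variable $x=X_t(y)$ gives
\[
\iint r\,(\partial_t\phi+u\cdot\nabla\phi)\dd x\dd t=\int_{\{\tau<T\}}r_o(y)\,\phi\big(\tau(y),X_{\tau(y)}(y)\big)\dd y .
\]
The same identity holds for $|r|$ and $|r_o|$. Since $X_{\tau(y)}(y)\in\partial\Omega$ for $y\in\Omega$, both relations in~\eqref{eq:def} follow.

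Conversely, let $r$ be any such map, and set $q(t)=P_t^{-1}r(t)$, so that $q\in C^0(I;L^1)$. By mollification, Lipschitz test functions are admissible in~\eqref{eq:def}. We use $\phi(s,x)=\alpha(s)\,\beta(X_s^{-1}(x))$, for which $\partial_s\phi+u\cdot\nabla\phi=\alpha'(s)\,\beta(X_s^{-1}(x))$ a.e.

Fix $t>0$. Taking $\alpha\in C_c^\infty(]0,t[)$ and $\beta\in C_c^\infty(\Omega_t)$ in the equation, we get $q(t)=r_o$ a.e.\ in $\Omega_t$. Taking $\alpha,\beta\ge0$ in the inequality, we get $|q(t)|\le|q(s)|$ a.e., for every $s\le t$. Now $q(s)$ vanishes a.e.\ outside $X_s^{-1}(\Omega)$. Letting $s$ vary among the rationals, we see that $q(t,y)=0$ for a.e.\ $y$ whose trajectory leaves $\overline\Omega$ during $[0,t]$. The remaining points form the null set $G(0;0,t)$. Hence $q(t)=r_o\one_{\Omega_t}$.
\end{proof}

According to~\cite[Definition~4.2]{CR}, a bounded function $r$ is a \emph{regular entropy solution} if
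\begin{multline}\label{eq:RE}
\int_I\int_\Omega\Big[H(r)\big(\partial_t\phi+\dv(u\phi)\big)-rH'(r)\,\phi\dv u\Big]\dd x\dd t\\
+\int_\Omega H(r_o)\,\phi(0)\dd x+\nm u_{L^\infty(I\times\Omega)}H(0)\int_I\int_{\partial\Omega}\phi\dd\xi\dd t\ge0 .
\end{multline}
This is required for all $\phi\in C^1_c(]-\infty,T[\times\R^N;\R_+)$, all $k\in\R$, and all convex $H\in C^2(\R)$ with $H(k)=H'(k)=0$.

\begin{lemma}\label{lem:RE}
Let $\partial\Omega$ be of class $C^2$, $u\in\U^1$ and $r_o\in L^\infty(\Omega)$. A map $r\in C^0(I;L^1(\Omega))$ is a regular entropy solution if and only if $r(t)=S_tr_o$.
\end{lemma}

\begin{proof}
In~\eqref{eq:RE}, take $H(r)=\sqrt{(r-k)^2+\epsilon^2}-\epsilon$ and let $\epsilon\to0$. The choice $k=0$ gives the inequality in~\eqref{eq:def}. Large positive and negative values of $k$, with $\phi$ vanishing near $\partial\Omega$, give the equation and the initial condition. Lemma~\ref{lem:linear} then yields $r(t)=S_tr_o$.

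Conversely, let $r(t)=S_tr_o$, which is bounded. Split $I\times\Omega$ into $\{(t,X_t(y))\colon t<\tau(y)\}$ and its complement $E$, where $r=0$. On the first set, the integrand in~\eqref{eq:RE} times $J_t$ is the time derivative of $H(r_o/J_t)\,\phi(t,X_t)\,J_t\ge0$. Hence the contribution of this set, added to the initial term, is non negative.

The contribution of $E$ is $H(0)\iint_E(\partial_t\phi+\dv(u\phi))$. Let $\zeta_\epsilon=\min\{1,\dist(\cdot,\R^N\setminus\Omega)/\epsilon\}$. The function $\phi(t,X_t)\,\zeta_\epsilon(X_t)\,J_t$ vanishes at $t=\tau(y)$ and at $t=T$. Integrating its derivative between these times, and then in $y$, we find
\[
\iint_E\zeta_\epsilon\big(\partial_t\phi+\dv(u\phi)\big)=-\iint_E\phi\,u\cdot\nabla\zeta_\epsilon\ge-\nm u_{L^\infty(I\times\Omega)}\int_I\int_\Omega\phi\,|\nabla\zeta_\epsilon| .
\]
As $\epsilon\to0$, the last integral tends to $\int_I\int_{\partial\Omega}\phi$, and~\eqref{eq:RE} follows.
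\end{proof}

\begin{lemma}\label{lem:compact}
Let $(\Omega_\theta)$ hold and $r_o\in L^1(\Omega)$. Let $u_k\to u$ weakly$^*$ in $\U^1$. Then $X^k\to X$ locally uniformly, and $\sup_{t\in I}\nm{S^k_tr_o-S_tr_o}_*\to0$. If $u_k\in\U^2$ for all $k$, the same holds with $\nm\cdot_1$ in place of $\nm\cdot_*$.
\end{lemma}

\begin{proof}
By the Ascoli--Arzel\`a Theorem, any subsequence of $X^k$ has a locally uniform limit point $Z$. The $u_k$ are uniformly Lipschitz, so $u_k(s,Z_s(y))$ is uniformly close to the average of $u_k(s)$ on a small ball centred at $Z_s(y)$. We can thus pass to the limit in the integral equation for $X^k$, and $Z=X$.

Let $t_k\to t$ and set $g=r_o\one_{\Omega_t}$. By~\eqref{eq:ae}, $\|S^k_{t_k}r_o-P^k_{t_k}g\|_1\to0$. Moreover,
\[
\|P^k_{t_k}g-P_tg\|_*\le\nm g_1\sup_\Omega|X^k_{t_k}-X_t|\to0 .
\]
This proves the first claim. If $u_k\in\U^2$, approximate $g$ by smooth functions. Then~\eqref{eq:W11} and Rellich's Theorem show that the sequence $P^k_{t_k}g$ is relatively compact in $L^1$. Hence it converges in $L^1$.
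\end{proof}

Let $r\in L^1(\Omega;\R^n)$ and $0<|h|\le D$. The translate of $\Omega$ by $\lceil D/|h|\rceil h$ is disjoint from $\Omega$. The triangle inequality then gives
\begin{equation}\label{eq:lower}
\nm{r(\cdot+h)-r}_1\ge\nm r_1|h|/D .
\end{equation}
Consequently, the standard mollification $f$ of $r$ at a scale $\delta\le D$ satisfies
\begin{equation}\label{eq:moll}
\nm{f-r}_1\le\omega[r](\delta),\qquad\delta\nm f_{W^{1,1}}\le C\,\omega[r](\delta).
\end{equation}
For $\delta\ge D$ we simply have $\omega[r](\delta)=2\nm r_1$.

\begin{lemma}\label{lem:stab}
Let $(\Omega)$ hold, $u,\tilde u\in\U^2$ and $r_o\in L^1(\Omega)$. Then, for $t\in I$,
\[
\omega[S_tr_o]\le C\,\omega[r_o],\qquad
\|S_tr_o-\tilde S_tr_o\|_1\le C\,\omega[r_o]\left(\int_0^t\nm{u-\tilde u}_{W^{1,\infty}}\dd s\right).
\]
\end{lemma}

\begin{proof}
Let $\delta=\int_0^t\nm{u-\tilde u}_{W^{1,\infty}}\dd s$. We begin with the estimate in the whole space, compare~\cite{CHM}. For $g\in C_c^\infty(\R^N)$, the difference $w=P_sg-\tilde P_sg$ solves
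\[
\partial_sw+\dv(w\tilde u)=\dv\big((P_sg)(\tilde u-u)\big),\qquad w(0)=0 .
\]
Duhamel's formula and~\eqref{eq:W11} give $\nm{w(t)}_1\le C\delta\nm g_{W^{1,1}}$. By mollification, for all $g\in BV(\R^N)$,
\begin{equation}\label{eq:BV}
\|P_tg-\tilde P_tg\|_1\le C\delta\nm g_{BV},\qquad\nm{P_tg}_{BV}\le C\nm g_{BV}.
\end{equation}

Now take $f\in C_c^\infty(\R^N)$ and $g=f\one_{\Omega_t}$. If $y\in\Omega_t$ and $y+h\notin\Omega_t$, then $y$ belongs to $G=G(e^{\Lambda T}|h|;0,t)$. Therefore
\[
|g(y+h)-g(y)|\le|f(y+h)-f(y)|+(|f|\one_G)(y)+(|f|\one_G)(y+h).
\]
Since $\theta$ is linear, \eqref{eq:graze2} yields $\nm g_{BV}\le C\nm f_{W^{1,1}}$. Similarly, by~\eqref{eq:flow},
\[
\Omega_t\triangle\tilde\Omega_t\subset G(e^{\Lambda T}\delta;0,t)\cup\tilde G(e^{\Lambda T}\delta;0,t),
\]
so that $\|f\one_{\Omega_t}-f\one_{\tilde\Omega_t}\|_1\le C\delta\nm f_{W^{1,1}}$. Together with~\eqref{eq:BV}, these bounds give
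\[
\tv(S_tf)\le C\nm f_{W^{1,1}},\qquad\|S_tf-\tilde S_tf\|_1\le C\delta\nm f_{W^{1,1}} .
\]
Recall that $S_t$ and $\tilde S_t$ are contractions. If $0<\delta\le D$, choosing $f$ as in~\eqref{eq:moll} proves the second claim. For any $\delta'\le D$, mollifying at the scale $\delta'$ gives
\[
\omega[S_tr_o](\delta')\le2\nm{f-r_o}_1+\delta'\tv(S_tf)\le C\,\omega[r_o](\delta').
\]
Both claims are trivial when the argument of $\omega[r_o]$ is $0$ or exceeds $D$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.} We divide the argument into six steps.

\paragraph{Existence.}
Let $\mathcal B$ be the convex set of the maps $\rho\in C^0(I;L^1(\Omega;\R^n))$ with $\sup_t\nm{\rho(t)}_1\le R$. By (V) and (J), for $\rho\in\mathcal B$ the fields $u^i=V^i(t,x,\J^i\rho)$ belong to $\U^2$, with $\Lambda\le C$. They depend continuously on $\rho$ in the uniform norm. Let $\mathcal T\rho$ be the map with components $S^i_t\rho_o^i$, where $S^i$ is associated with $u^i$.

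By Lemma~\ref{lem:compact}, $\mathcal T\colon\mathcal B\to\mathcal B$ is continuous. Its range lies in a continuous image of $(\U^2)^n$, which is a compact subset of $\mathcal B$. By Schauder's Theorem, a continuous map of a convex subset of a normed space into a compact part of it has a fixed point~\cite[\S6]{GD}. By Lemma~\ref{lem:linear}, this fixed point solves~\eqref{eq:main}.

\paragraph{Bounds on the Solutions.}
By Lemma~\ref{lem:linear}, every solution satisfies $\rho^i(t)=S^i_t\rho^i_o$. This gives the $L^1$ bound, hence $\rho\in\mathcal B$, and then the $L^p$ bounds and the preservation of the sign. Lemma~\ref{lem:stab} gives $\omega[\rho(t)]\le C\omega$. For $s<t$, the same lemma with $\tilde u=u^i\one_{[0,s]}$ gives $\nm{\rho(t)-\rho(s)}_1\le C\omega(t-s)$. This proves (1).

\paragraph{Stability and Uniqueness.}
We may assume $\rho_o\ne0$, since otherwise $\rho=0$ and $\nm{\tilde\rho(t)}_1\le\epsilon$. Set $\E(t)=\nm{\rho(t)-\tilde\rho(t)}_1$. By (V), (J) and the chain rule,
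\[
\nm{u^i(t)-\tilde u^i(t)}_{W^{1,\infty}}\le C\left(\E(t)+\|V(t)-\tilde V(t)\|_{W^{1,\infty}}\right).
\]
Define $F(t)=(1+T)^{-1}\int_0^t(\E+\|V-\tilde V\|_{W^{1,\infty}})\dd s$. Lemma~\ref{lem:stab} and the subadditivity of $\omega$ give $\E\le\epsilon+C\omega(F)$. Therefore
\[
F(t)\le\epsilon+C\int_0^t\omega(F(s))\dd s .
\]
Call $Y(t)$ the right hand side. Then $Y'\le C\omega(Y)$, so that $\int_\epsilon^{Y(t)}\dd s/\omega(s)\le CT$. Hence $F\le\delta$ whenever $\int_\epsilon^\delta\dd s/\omega(s)\ge CT$, which proves (3).

Under~\eqref{eq:osgood}, with equal data and velocities, let $\epsilon\to0$ and then $\delta\to0$ to obtain uniqueness. Item (4) follows from (1) and from (3), using $\omega(s)\le s\tv(\rho_o)$ and $\delta=\epsilon\,e^{C\tv(\rho_o)}$.

\paragraph{A Polygonal Path.}
Assume from now on that~\eqref{eq:osgood} fails, and set $d(h)=\nm{\rho_o(\cdot+h)-\rho_o}_1$. This function is continuous, even and subadditive. By~\eqref{eq:lower}, there is $c>0$ such that $d(h)\ge2c|h|$ for $|h|\le D$. We look for a path issuing from the origin along which $1/d$ is integrable. Note that $d$ may be much smaller than $\omega$, both in some directions and at some distances.

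Since $\delta/\omega(\delta)\le\int_0^\delta\dd s/\omega(s)\to0$ as $\delta\to0$, and $\omega$ is bounded, we can define
\[
\delta_j=\max\{\delta>0\colon\omega(\delta)\ge8^j\delta\},\qquad j\ge1 .
\]
Then $\omega(\delta_j)=8^j\delta_j$ and $\delta_{j+1}\le\delta_j$. As $\omega$ is monotone, it follows that $\delta_{j+1}\le\delta_j/8$. Moreover, $\omega(\delta)<8^{j+1}\delta$ for $\delta>\delta_{j+1}$, whence
\begin{equation}\label{eq:sum}
\sum_j8^{-j}\log\frac{\delta_j}{\delta_{j+1}}\le8\int_0^{\delta_1}\frac{\dd\delta}{\omega(\delta)}<\infty .
\end{equation}
Choose unit vectors $v_j$ with $\max_{0\le s\le\delta_j}d(sv_j)=8^j\delta_j$. Since $d$ is even, we may arrange that $v_j\cdot v_{j+1}\ge0$. Set $p_j=\sum_{i\ge j}\delta_iv_i$. For $s\in[0,\delta_j]$,
\[
2\delta_j\ge|p_{j+1}+sv_j|\ge|\delta_{j+1}v_{j+1}+sv_j|-|p_{j+2}|\ge\delta_{j+1}-\delta_{j+1}/7 .
\]
Hence, for large $j$, we have $d\ge c\,\delta_{j+1}$ on the segment from $p_{j+1}$ to $p_j$.

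\paragraph{Integrability along the Path.}
Fix a large $j$ and $\lambda>0$, and set
\[
A_\lambda=\{s\in[0,\delta_j]\colon d(p_{j+1}+sv_j)\le\lambda\},\qquad k=\lfloor8^j\delta_j/(3\lambda)\rfloor .
\]
By continuity, there are $s_0,\dots,s_k\in[0,\delta_j]$ with $d(s_iv_j)=3i\lambda$. If $i\ne l$, then $d((s_i-s_l)v_j)\ge3\lambda$. If $s,s'\in A_\lambda$, then $d((s-s')v_j)\le2\lambda$. Thus the $k+1$ sets $s_i+A_\lambda$ are disjoint subsets of $[0,2\delta_j]$, and
\[
|A_\lambda|\le\frac{2\delta_j}{k+1}\le6\cdot8^{-j}\lambda .
\]
We use this bound for $c\,\delta_{j+1}\le\lambda\le8^j\delta_j$. For smaller $\lambda$ the set $A_\lambda$ is empty, and for larger $\lambda$ we use $|A_\lambda|\le\delta_j$. We obtain
\[
w_j:=\int_0^{\delta_j}\frac{\dd s}{d(p_{j+1}+sv_j)}=\int_0^\infty\frac{|A_\lambda|}{\lambda^2}\dd\lambda
\le8^{-j}\left(1+6\log\frac{8^j\delta_j}{c\,\delta_{j+1}}\right).
\]
By~\eqref{eq:sum}, the series $\sum w_j$ converges.

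\paragraph{Two Solutions.}
Set $T_j=w_j(\sum_{i\ge j}w_i)^{-1/2}$ and $t_j=\sum_{i\ge j}T_i$. The last series converges, and $w_j/T_j\to0$. Fix a large $j_o$ with $t_{j_o}\le T$. For $j\ge j_o$, let $\beta$ be, on $[t_{j+1},t_j]$, the tent function with integral $w_j$ and height $2w_j/T_j$. Let $\beta=0$ elsewhere. Then $\beta$ is continuous on $I$, and $\beta(0)=0$.

On $[t_{j+1},t_j]$, define $\gamma(t)=p_{j+1}+s(t)v_j$ through
\[
\int_0^{s(t)}\frac{\dd\sigma}{d(p_{j+1}+\sigma v_j)}=\int_{t_{j+1}}^t\beta(t')\dd t' .
\]
Set $\gamma(0)=0$, and $\gamma=p_{j_o}$ after $t_{j_o}$. Then $\gamma\in C^1(I;\R^N)$, $|\dot\gamma|=\beta\,d(\gamma)$, and $d(\gamma(t))>0$ for $t>0$.

Let $\rho(t)=(\rho_o\one_{\Omega_t})(\cdot-\gamma(t))$ be the solution of the linear problem with velocity $\dot\gamma(t)$. Set $\E(t)=\nm{\rho(t)-\rho_o}_1$, which is continuous. The mass lost up to time $t$ is
\[
\nm{\rho_o(\cdot-\gamma(t))-\rho(t)}_1=\nm{\rho_o}_1-\nm{\rho(t)}_1\le\E(t).
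\]
The triangle inequality then gives $d(\gamma(t))\le2\E(t)$. Hence $b=\dot\gamma/\E$, with $b(0)=0$, satisfies $|b|\le2\beta$ and is continuous on $I$.

Take $\chi\in C_c^\infty(\R)$ with $\chi(a)=a+\nm{\rho_o}_1$ for $|a|\le\nm{\rho_o}_1$. For all $i$, define
\[
V^i(t,x,A)=b(t)\,\chi(A_1),\qquad\J^ir=\big(\nm{r-\rho_o}_1-\nm{\rho_o}_1,\,0,\dots,0\big).
\]
Then $V$ is continuous, and smooth in $A$ with bounded derivatives. Moreover, $\J^i0=0$ and $\J^i$ is $1$-Lipschitz. So (V), (J) and their counterparts in~\cite{CR} hold. The velocity generated by $\rho(t)$ is $b(t)\E(t)=\dot\gamma(t)$, and the velocity generated by $\rho_o$ is $0$. Thus both $\rho$ and the constant map $\rho_o$ solve~\eqref{eq:main}. They differ for $t>0$, which completes the proof of (2).\hfill$\square$

\section{Proofs Related to Section~\ref{sec:EX}}\label{sec:P2}

\noindent\textbf{Proof of Theorem~\ref{thm:weak}.}

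\paragraph{Existence.}
If ($\Omega_\theta$) holds, the fixed point argument of Section~\ref{sec:P1} applies without changes, with $\U^1$ in place of $\U^2$ and with the norm $\sup_t\nm{\cdot}_*$ on $\mathcal B$.

For a general $\Omega$, let $O_k$ be the interior of the union of the closed dyadic cubes of side $2^{-k}$ contained in $\Omega$. These sets exhaust $\Omega$, and they satisfy ($\Omega$). Each point of $\partial O_k$ lies within $\sqrt N2^{-k}$ of $\partial\Omega$. Let $\rho_k$ be a solution in $O_k$ with datum $\rho_o\one_{O_k}$. Its velocities belong to $\U^1$, with $\Lambda$ independent of $k$.

We argue on each component and drop the index $i$. By Lemma~\ref{lem:linear}, $\rho_k(t)=P^k_t(\rho_o\,a_k(t))$, where $a_k(t)$ is the indicator function of the points whose trajectory stays in $O_k$ during $[0,t]$. Let $\mm(\delta)=|\{x\in\Omega\colon\dist(x,\partial\Omega)\le\delta\}|$, which tends to $0$ with $\delta$. A trajectory leaving $O_k$ between the times $s$ and $t$ is within $\Lambda|t-s|$ of $\partial O_k$ at time $s$. Hence
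\[
\nm{a_k(t)-a_k(s)}_1\le C\,\mm\big(\Lambda|t-s|+\sqrt N2^{-k}\big).
\]
By a diagonal argument, along a subsequence, $u_k\to u$ weakly$^*$ and $a_k(t)\to a(t)$ weakly$^*$ for every $t$. Here $a\in C^0(I;L^1(\Omega))$, $0\le a\le1$ and $a(0)=1$. The flows converge as in Lemma~\ref{lem:compact}.

Set $\rho(t)=P_t(\rho_o\,a(t))$, which is continuous in $L^1$. For every $t$, we have $\rho_k(t)\to\rho(t)$ and $|\rho_k(t)|\to|\rho(t)|$ against Lipschitz test functions. By the Ascoli--Arzel\`a Theorem, the convergence holds in $\nm\cdot_*$. The functions $\rho_k(t)$ are equi-integrable, so it also holds weakly in $L^1$, and $\rho(t)$ vanishes outside $\Omega$. By (J*), $u_k(t)\to V(t,\cdot,\J\rho(t))$ uniformly, for every $t$. We can thus pass to the limit in~\eqref{eq:def}, which proves (1).

\paragraph{Stability.}
The bound~\eqref{eq:graze2} is too weak for a non linear $\theta$. We use instead~\eqref{eq:graze}, on time intervals adapted to the current distance between the two flows.

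By Lemma~\ref{lem:linear}, both solutions belong to $\mathcal B$ and are represented along their flows. Set
\[
\E(t)=\nm{\rho(t)-\tilde\rho(t)}_*,\qquad\Delta(t)=\max_i\,\sup_{s\le t}\|X^i_s-\tilde X^i_s\|_{L^\infty}.
\]
From~\eqref{eq:flow}, (V*), (J*) and the representation formula,
\begin{equation}\label{eq:two}
\Delta(t)\le C_1\int_0^t(\E(s)+\epsilon)\dd s,\qquad
\E(t)\le\epsilon+R\,\Delta(t)+\sum_i\int_{\Omega^i_t\triangle\tilde\Omega^i_t}|\rho_o|\dd y .
\end{equation}
Since $\psi$ is concave and $\psi(\delta)\ge\theta(\delta)\ge\delta$, it is an increasing bijection of $\R_+$. For a constant $c\in\left]0,1/(4\Lambda)\right]$ to be chosen, define
\[
\delta_j=\psi^{-1}(2^j\epsilon),\qquad t_0=0,\qquad t_j=t_{j-1}+c\,\frac{\delta_j}{\psi(\delta_j)} .
\]
By concavity, $\delta_{j+1}\ge2\delta_j$. The estimate~\eqref{eq:graze} applies on $[t_{j-1},t_j]$ with $\delta=\delta_j$. Since $|\rho_o|\le(|\rho_o|-f)^+ +|f|$, the definition of $\kappa$ gives, for each of the flows,
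\begin{equation}\label{eq:mass}
\int_{G(\delta_j;t_{j-1},t'')}|\rho_o|\dd y\le C\kappa(\theta(\delta_j))\le C\,2^j\epsilon\qquad\mbox{for }t''\in[t_{j-1},t_j]\cap I .
\end{equation}

We claim that $\Delta<\delta_j$ on $[t_{j-1},t_j]\cap I$ for every $j\ge1$. Otherwise, let $k$ be the first index for which this fails, and let $t\in[t_{k-1},t_k]$ be the first time with $\Delta(t)=\delta_k$. Take $s\le t$, say $s\in[t_{l-1},t_l]$ with $l\le k$.

If $y\in\Omega^i_s\setminus\tilde\Omega^i_s$, then $\tilde X^i(y)$ reaches $\partial\Omega$ at some time in $[t_{j-1},\min\{t_j,s\}]$, with $j\le l$. At that time, $X^i(y)$ is within $\delta_j$ of $\partial\Omega$. Hence $y\in G^i(\delta_j;t_{j-1},\min\{t_j,s\})$. The same holds with the two flows exchanged. By~\eqref{eq:two} and~\eqref{eq:mass},
\begin{equation}\label{eq:E}
\E(s)+\epsilon\le2\epsilon+R\,\delta_l+C\sum_{j\le l}2^j\epsilon\le C_2\,\psi(\delta_l),
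\end{equation}
where $C_2$ depends neither on $c$ nor on $\psi$. Then~\eqref{eq:two} gives
\[
\Delta(t)\le C_1C_2\,c\sum_{l\le k}\delta_l\le2\,C_1C_2\,c\,\delta_k .
\]
This is a contradiction if we fix $c\le1/(4C_1C_2)$. The claim is proved, and~\eqref{eq:E} holds on $[t_{l-1},t_l]\cap I$ for every $l$.

Finally, observe that
\[
\int_{\delta_0}^{\delta_k}\frac{\dd s}{\psi(s)}\le\sum_{j=1}^k\frac{\delta_j}{\psi(\delta_{j-1})}=\frac{2\,t_k}{c}.
\]
Assume that $\int_{\delta_0}^\delta\dd s/\psi(s)\ge2T/c$, and let $k$ be the least index with $\delta_k\ge\delta$. Then $t_k\ge T$ and $\psi(\delta_k)\le2\psi(\delta)$. Hence $\E\le2C_2\psi(\delta)$ on $I$, which proves (3).

\paragraph{Uniqueness.}
If $\rho_o=0$, use Lemma~\ref{lem:linear}. Otherwise, $\kappa(s)\ge s\nm{\rho_o}_1$ for $s\le1$. So~\eqref{eq:osgood2} implies that $\int_0^1\dd s/\psi(s)=\infty$ for $\psi=\kappa\circ\theta+\theta$. Letting $\epsilon\to0$ and then $\delta\to0$ in (3) proves (2).\hfill$\square$

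\bigskip

\noindent\textbf{Proof of Theorem~\ref{thm:sharp}.}
For $y\in\Omega$, let $\tau(y)=\min\{s\ge0\colon y+se_1\notin\Omega\}$, and set $\mm(\delta)=|\{y\in\Omega\colon\tau(y)\le\delta\}|$.

\paragraph{The Domain.}
We need a set $\Omega$ such that, for some $c\in\left]0,1\right]$ and all small $\delta$,
\begin{equation}\label{eq:swept}
\mm(\delta)\ge c\,\theta(\delta).
\end{equation}
If $\theta(\delta)/\delta$ is bounded, any set satisfying ($\Omega$) will do. Indeed, each line of direction $e_1$ passing near the centre of a fixed ball in $\Omega$ contributes a segment of length $\delta$.

Otherwise, $\theta(\delta)/\delta\to\infty$ as $\delta\to0$. We discretize $\theta$ in the manner of Oskolkov~\cite{O}. Set $q_0=1$ and $a_k=\theta(1/q_k)$, where $q_{k+1}$ is the least integer $q>q_k$ such that
\begin{equation}\label{eq:osk}
\theta(1/q)\le a_k/2\qquad\mbox{and}\qquad q\,\theta(1/q)\ge2\,q_ka_k .
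\end{equation}
Define $\Phi(x)=\sum_ka_k\cos(q_kx)$, so that $|\Phi|\le a:=2a_0$. Let $1/q_{k+1}<\delta\le1/q_k$. Summing geometric series and using the concavity of $\theta$,
\[
|\Phi(x+\delta)-\Phi(x)|\le2\delta\,q_ka_k+4a_{k+1}\le6\,\theta(\delta).
\]
The resulting bound holds trivially also for $\delta>1$.

By minimality, $q=q_{k+1}-1$ violates one of the inequalities in~\eqref{eq:osk}. Note that $q_{k+1}\le2q$. If the first inequality fails, then $a_{k+1}\ge\theta(1/q)/2>a_k/4$, so that $\theta(\delta)\le a_k\le4a_{k+1}$. If the second fails, then $q_{k+1}a_{k+1}\le2q\,\theta(1/q)<4q_ka_k$, so that $\theta(\delta)\le\delta\,q_{k+1}a_{k+1}\le4\delta\,q_ka_k$.

On the other hand, the Fourier coefficient of order $q_j$ gives, for $0\le h\le1/q_j$,
\[
\int_0^{2\pi}|\Phi(x+h)-\Phi(x)|\dd x\ge\pi a_j\,|e^{iq_jh}-1|\ge a_jq_jh .
\]
Choose $(j,h)=(k+1,1/q_{k+1})$ in the first case, and $(j,h)=(k,\delta)$ in the second. Since $\Phi-\Phi(\cdot+h)$ has zero mean, we obtain
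\begin{equation}\label{eq:Phi}
\max_{0\le h\le\delta}\int_0^{2\pi}\big(\Phi(x)-\Phi(x+h)\big)^+\dd x\ge\frac{\theta(\delta)}8\qquad\mbox{for }\delta\le1 .
\end{equation}
Now set
\[
\Omega=\left\{x\in\left]-2\pi,4\pi\right[^{N-1}\times\R\colon-5a<x_N<\Phi(x_1)\right\}.
\]
Condition ($\Omega_{7\theta}$) holds, with $\nu=e_N$ on the graph of $\Phi$ and with the outer normals on the flat faces. A point $y\in\Omega$ with $y_N\ge\Phi(y_1+h)$ has $\tau(y)\le h$. Hence~\eqref{eq:Phi} implies~\eqref{eq:swept}.

\paragraph{The Datum and the Solutions.}
Since $|\partial\Omega|=0$, the level sets of $\tau$ are negligible, and $\mm$ is continuous. Hence $\mm\circ\tau$ maps the Lebesgue measure on $\Omega$ to that on $\left]0,|\Omega|\right[$. Define $\rho_o=\mu'\circ\mm\circ\tau$. Its decreasing rearrangement on $\left]0,|\Omega|\right[$ is $\mu'$, so that $M\le\mu$. Moreover,
\[
g(\delta):=\int_{\{\tau\le\delta\}}\rho_o\dd y=\mu(\mm(\delta))\ge c\,\mu(\theta(\delta))\qquad\mbox{for small }\delta .
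\]
Thus $g$ is continuous, bounded and non decreasing, with $g(0)=0$ and $\int_0^1\dd\delta/g(\delta)<\infty$. For each $t_o\in I$, the equation $\dot\gamma=g(\gamma)$ then has a non decreasing solution that vanishes exactly on $[0,t_o]$.

Let $V(A)=\chi(A)\,e_1$, where $\chi\in C_c^\infty(\R)$ and $\chi(A)=\nm{\rho_o}_1-A$ on $[0,\nm{\rho_o}_1]$. Let $\rho$ solve the linear problem with velocity $\dot\gamma(t)e_1$. Then $\Omega_t=\{\tau>\gamma(t)\}$, so that $\J\rho(t)=\nm{\rho_o}_1-g(\gamma(t))$ and $V(\J\rho(t))=\dot\gamma(t)e_1$. Hence $\rho$ solves~\eqref{eq:main}. Its mass starts to decrease at time $t_o$, so different values of $t_o$ give different solutions.\hfill$\square$

\begin{remark}\label{rem:cone}
Let $\int_0^1\dd\delta/\theta(\delta)<\infty$, and let $\Omega$ be the domain built from $\Phi$. Take $\rho_o\in C_c^\infty(\Omega)$ equal to $1$ on $[-\pi,3\pi]^{N-1}\times[-4a,-2a]$. During $[0,T/2]$, translate it by $3a\,e_N$, with a velocity that is continuous, directed along $e_N$, independent of $(x,A)$ and zero at $T/2$. Then $\rho(T/2)=\one_\Omega$ on $[-\pi,3\pi]^{N-1}\times[-a,a]$. By~\eqref{eq:Phi}, $\omega[\rho(T/2)](\delta)\ge\theta(\delta)/8$ for $\delta\le1$.

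The last three steps in the proof of Theorem~\ref{thm:main} use only ($\Omega_\theta$). Applied from time $T/2$ on, they produce two solutions. Hence, under (V) and (J), uniqueness fails in this domain even for a smooth datum with compact support.
\end{remark}

\end{document}
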